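\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\tG}{\widetilde{G}}

\title{Maximal semisimple characters without Heisenberg representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

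\begin{document}

\begin{abstract}
Let $G$ be a $p$-adic general linear group, a $p$-adic classical group with $p\neq2$, or an inner form of one of these, and let $R$ be an algebraically closed field in which $p$ is invertible. We give a short proof of the theorem of Helm, Kurinczuk, Skodlerack and Stevens that the smooth $R$-representations of $G$ are generated by maximal semisimple characters. The proof compares the characters at neighbouring points of a segment in the building of the centralizer: one extends the other, and inside a facet all such extensions are conjugate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Semisimple characters descend from the simple characters of Bushnell and Kutzko \cite{BK93}. They were defined for classical groups by Stevens \cite{St05} and, after S\'echerre's work on the simple case \cite{Se1}, for inner forms by Skodlerack \cite{Sk1,Sk2}. Their intertwining classes are indexed by endo-parameters \cite{KSS,Sk1,Sk2}. Dat \cite{Dat} showed that they generate the smooth representations of general linear and classical groups. Helm, Kurinczuk, Skodlerack and Stevens \cite{HKSS} recently showed that the maximal ones suffice, for inner forms as well. Our purpose is to give a simpler proof of this last result.

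Throughout, $G$ is one of the groups of \S\ref{ssec:groups} and $R$ is an algebraically closed field of characteristic different from the residual characteristic $p$.

\subsection{Endo-factors and $m$-realizations}
A semisimple character $\theta_x$ for $G$ is attached to an element $\beta$ of the Lie algebra and a rational point $x$ in the building $\fB(G_\beta)$ of the centralizer of $\beta$. It is \emph{maximal} if $(\beta,x)$ can be chosen so that $x$ defines a maximal parahoric subgroup of $G_\beta$. A maximal semisimple character with endo-parameter $\ft$ is an \emph{$m$-realization} of $\ft$. The \emph{endo-factor} $\Rep_R(\ft)$ consists of the smooth $R$-representations that are generated by their isotypic components for the semisimple characters with endo-parameter $\ft$.

\begin{theorem}[{\cite[Theorem 1.1]{HKSS}; see Theorem \ref{thm:main}}]\label{thm:intro}
For every endo-parameter $\ft$ for $G$, each object of $\Rep_R(\ft)$ is generated by its isotypic components for the $m$-realizations of $\ft$.
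\end{theorem}

We also recover the companion statement that every non-zero smooth $R$-representation contains a maximal semisimple character (Corollary \ref{cor:all}). It gives Theorem \ref{thm:intro} for the second description of $\Rep_R(\ft)$ used in \cite[\S5]{HKSS}.

\subsection{Moving along a facet}
Join $x$ to a vertex of its facet by a segment, and transfer $\theta_x$ to the rational points of the segment. The groups $H^1\subseteq J^1$ attached to these points jump only finitely often. If $t$ is a jump and $s$ is a nearby point, then
\[
H^1_t\subseteq H^1_s,\qquad\text{and}\qquad H^1_s\subseteq J^1_t\ \text{ unless $t$ is the vertex.}
\]
By the first inclusion, $\theta_s$ extends $\theta_t$, so we can always pass from $s$ to $t$. By the second, all extensions of $\theta_t$ to $H^1_s$ are conjugate, so we can also pass from $t$ to $s$. This carries us to the vertex.

\subsection{Earlier work}
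The proof in \cite[\S5]{HKSS}, the only earlier one we know, replaces the characters by their Heisenberg representations. It passes to an auxiliary point along a path provided by \cite[Lemmas 2.8 and 2.10]{St08}, and at each step uses that two Heisenberg representations induce the same irreducible representation of a larger group. The last step needs a distinguished extension of the Heisenberg representation at the vertex. These compatibilities rest on the determination of intertwining sets and on an index formula, and they are established separately in \cite[Proposition 3.7]{St08}, \cite[Proposition 4.5]{Sk3} and \cite[Appendix B]{HKSS}. We need none of them. Our proof of Theorem \ref{thm:intro} uses only the definition of the groups, the transfer, and the non-degeneracy of the commutator pairing, all of which the earlier proof uses too.

Several of the ideas are borrowed. Cutting a segment into pieces goes back to S\'echerre \cite{Se2} and Stevens \cite{St08}. Lemma \ref{lem:common} is the device of $(W,E)$-decompositions \cite[\S1.2]{BK93}, and Lemma \ref{lem:conj} is a standard computation in Heisenberg groups (cf.\ \cite[\S8]{BF}, \cite[\S7.2]{BK93}). In the tame case, Dat and Fintzen \cite[\S2]{DF} study how the idempotents of Yu's characters vary over the building. Our contribution is the observation that the two inclusions above make the theory of compatible Heisenberg representations unnecessary here.

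\subsection{Structure of the paper}
Sections \ref{sec:prelim} and \ref{sec:chars} fix notation and state the results we quote. The argument is in Section \ref{sec:facet}, and the theorems are deduced in Section \ref{sec:main}. For $\GL_m(D)$, two inputs are proved in \cite{HKSS} itself, so we derive them from published results instead. These are the non-degeneracy of the pairing (Appendix \ref{app:pairing}) and the existence of a semisimple character in every non-zero representation (Appendix \ref{app:GL}). The second is not used for Theorem \ref{thm:intro}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The groups}\label{ssec:groups}
Let $F$ be a non-archimedean local field of residual characteristic $p$, let $D$ be a central division $F$-algebra of degree $d$, and let $V$ be a finite-dimensional right $D$-vector space. Put $A=\End_D(V)$ and $\tG=A^\times$. As in \cite[\S2.3]{HKSS}, there are two cases.
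\begin{itemize}
\item[(I)] $G=\tG$. All self-duality conditions below are then empty.
\item[(II)] $p$ is odd, and $G$ is the fixed group of the involution $\sigma$ of $\tG$ defined by a non-degenerate $\varepsilon$-hermitian form on $V$. For an orthogonal form over $D=F$ we intersect with $\SL_F(V)$.
\end{itemize}
Fix a maximal unramified extension $L$ of $F$ in $D$, and put $A_L=\End_L(V)\simeq A\otimes_FL$. We write $\fo$ and $\fp$, with subscripts, for rings of integers and their maximal ideals, and normalize the valuation $\nu$ of $L$ by $\nu(L^\times)=\mathbb{Z}$.

\subsection{Representations}
All representations are smooth with coefficients in $R$. We identify the $p$-power roots of unity in $\mathbb{C}$ with those in $R$. For a character $\chi$ of an open pro-$p$ subgroup of $G$, the $\chi$-isotypic component of $\pi$ is denoted by $\pi^\chi$. The functor $\pi\mapsto\pi^\chi$ is exact.

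\subsection{The building of a centralizer}
Let $\beta\in A$ be a self-dual full semisimple element, that is, an element underlying a self-dual semisimple stratum $[\Lambda,n,0,\beta]$; we allow $\beta=0$. The enlarged building $\fB(G_\beta)$ is affinely identified with the set of self-dual $\fo_{F[\beta]}$-$\fo_D$-lattice functions in $V$ \cite{BL,BS,Sk0}. Facets are taken in the Bruhat--Tits (strong) sense, and a \emph{vertex} is a point whose parahoric subgroup is maximal. A lattice function is \emph{rational} if its jumps are rational numbers. Up to reindexing, which changes none of the groups or characters below, these are the lattice sequences. The closure of each facet contains a rational vertex.

An $\fo_L$-lattice function $z$ in $V$ defines lattices
\[
\fa_{z,r}=\{a\in A_L: a\,z(u)\subseteq z(u+r)\text{ for all }u\in\mathbb{R}\},\qquad \fa_{z,r+}=\bigcup_{r'>r}\fa_{z,r'}.
\]
For $z\in\fB(G_\beta)$, put
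\[
P_1(z)=(1+\fa_{z,0+})\cap G,\qquad P(z_\beta)=\fa_{z,0}^\times\cap G_\beta,\qquad P_1(z_\beta)=P_1(z)\cap G_\beta.
\]
The group $P_1(z_\beta)$ is the pro-$p$ radical of the parahoric subgroup of $G_\beta$ at $z$ (see \cite[\S2]{St08}, \cite[\S2]{Sk3}). It therefore depends only on the facet containing $z$.

\section{Semisimple characters}\label{sec:chars}

The groups and characters for $G$ are obtained by restriction from those for the split group $A_L^\times$; see \cite[\S5.1]{Sk1} and \cite[\S6.1]{Sk2}. We recall the construction with levels divided by the period of the lattice sequence.

\subsection{Defining sequences}
Let $\gamma$ be an endomorphism of a finite-dimensional $L$-vector space such that $L[\gamma]$ is a product of fields. Its normalized critical exponent $k(\gamma)$ depends only on the minimal polynomial of $\gamma$ over $L$, and $k(0)=-\infty$; see \cite[\S3.1]{St05} and \cite[\S\S8.1, 9.1]{KSS}. We call $\gamma$ \emph{full} if $k(\gamma)<0$. The element $\beta\in A_L$ is full, and the points of $\fB(G_\beta)$ are $\fo_{L[\beta]}$-lattice functions.

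Let $\gamma\neq0$ be full, put $r=-k(\gamma)$, and let $z$ be a rational $\fo_{L[\gamma]}$-lattice function. An \emph{approximation to $\gamma$ at $z$} is a full element $\gamma'$, commuting with the idempotents of $L[\gamma]$, such that
\begin{equation}\label{eq:approx}
z\text{ is an $\fo_{L[\gamma']}$-lattice function},\qquad \gamma-\gamma'\in\fa_{z,-r},\qquad k(\gamma')<-r.
\end{equation}
Approximations exist \cite[\S3.1]{St05}. Taking them repeatedly gives a \emph{defining sequence} $\beta=\gamma_0,\gamma_1,\dots,\gamma_l=0$ at any rational $z\in\fB(G_\beta)$. Put $r_0=0$ and $r_i=-k(\gamma_{i-1})$, and let $B_i$ be the centralizer of $\gamma_i$ in $A_L$. Unwinding the inductive definition in \cite[\S3.2]{St05} gives the rings
\begin{equation}\label{eq:hj}
\fh_z=\sum_{i=0}^l B_i\cap\fa_{z,(r_i/2)+},\qquad \fj_z=\sum_{i=0}^l B_i\cap\fa_{z,r_i/2}.
\end{equation}
They do not depend on the defining sequence, and $\fh_z$ is a two-sided ideal in an order containing $B_0\cap\fa_{z,0}$. The associated subgroups of $G$ are
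\[
H^1_z=(1+\fh_z)\cap G,\qquad J_z=\fj_z^\times\cap G,\qquad J^1_z=J_z\cap P_1(z).
\]
They satisfy (see \cite[\S3]{St08}, \cite[\S5.1]{Sk1}, \cite[\S4]{Sk3})
\begin{equation}\label{eq:J}
P_1(z_\beta)\subseteq H^1_z\subseteq J^1_z,\qquad J_z=P(z_\beta)J^1_z.
\end{equation}

\subsection{Transfer and the commutator pairing}
A semisimple character attached to $\beta$ and a rational point is a character of the corresponding group $H^1$. It has a \emph{transfer} $\theta_z$ to every rational point $z\in\fB(G_\beta)$. We use two properties of the family $(\theta_z)$.
\begin{itemize}
\item[(T)] Every element of $G_\beta$ intertwines $\theta_z$ with $\theta_{z'}$. In particular, $\theta_z$ and $\theta_{z'}$ agree on $H^1_z\cap H^1_{z'}$ and have the same endo-parameter.
\item[(N)] The group $J^1_z$ normalizes $\theta_z$, the quotient $J^1_z/H^1_z$ is a finite abelian $p$-group, and $(g,g')\mapsto\theta_z([g,g'])$ is a non-degenerate pairing on it. Here $[g,g']=gg'g^{-1}g'^{-1}$.
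\end{itemize}
For (T), see \cite[\S3]{St05}, \cite[\S3.1]{St08}, \cite[\S6.2]{Sk1} and \cite[\S6]{Sk2}. For split general linear groups, (N) is \cite[Proposition 3.24]{St05}; the other cases are deduced from this one in Appendix \ref{app:pairing}.

\section{Semisimple characters along a facet}\label{sec:facet}

Fix $\beta$, a family of transfers $(\theta_z)$, and a representation $\pi$ of $G$. Let $\Pi_z$ be the subrepresentation of $\pi$ generated by $\pi^{\theta_z}$.

\begin{theorem}\label{thm:facet}
Let $x,y$ be rational points of $\fB(G_\beta)$, with $y$ in the closure of the facet containing $x$. Then $\Pi_x\subseteq\Pi_y$.
\end{theorem}

We prepare the proof with two lemmas. The first allows us to use \eqref{eq:hj} with the same $B_i$ and $r_i$ along a whole segment.

\begin{lemma}\label{lem:common}
There is a single sequence that is a defining sequence at every rational point of $[x,y]$.
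\end{lemma}

\begin{proof}
Let $\gamma\ne0$ be full, and suppose that $x,y$ are $\fo_{L[\gamma]}$-lattice functions. It suffices to find one $\gamma'$ that approximates $\gamma$ at all rational points of $[x,y]$, for we can then start from $\gamma=\beta$ and repeat.

Write $L[\gamma]=\prod_iK_i$ as a product of fields. The points $x,y$ lie in a common apartment for the centralizer of $\gamma$ in $A_L^\times$. So there is a decomposition $V=\bigoplus_jV_j$, with $V_j$ a line over some $K_{i(j)}$, that splits every $z\in[x,y]$. Identify $V_j$ with $K_{i(j)}$. The lattice function $z\cap V_j$ is then a translate of the standard one in $K_{i(j)}$.

Choose an approximation $\bigoplus_i\delta_i$ to $\gamma$ on the space $\bigoplus_iK_i$, at the sum of the standard lattice functions, and let $\gamma'$ act on $V_j$ by $\delta_{i(j)}$. The first two conditions of \eqref{eq:approx} can be checked on each $V_j$, where they are unaffected by translation. The third holds because $\gamma'$ and $\bigoplus_i\delta_i$ have the same minimal polynomial.
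\end{proof}

\begin{lemma}\label{lem:conj}
Let $K$ be a group with $H^1_z\subseteq K\subseteq J^1_z$, and let $\chi$ be a character of $K$ extending $\theta_z$. Then
\[
\pi^{\theta_z}=\sum_{g\in J^1_z}g\,\pi^\chi.
\]
\end{lemma}

\begin{proof}
The group $K$ stabilizes $\pi^{\theta_z}$, and acts on $\chi^{-1}\otimes\pi^{\theta_z}$ through the finite abelian $p$-group $K/H^1_z$. Thus $\pi^{\theta_z}=\bigoplus_\xi\pi^{\chi\xi}$, where $\xi$ runs over the characters of $K/H^1_z$. By (N), the group $K$ is normal in $J^1_z$, and each $\xi$ equals $\theta_z([g,\cdot\,])$ for some $g\in J^1_z$. Then $(\chi\xi)(k)=\chi(gkg^{-1})$ for $k\in K$, so $\pi^{\chi\xi}=g^{-1}\pi^\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:facet}]
Put $x_t=(1-t)x+ty$ for $t\in[0,1]$, and abbreviate the subscript $x_t$ to $t$. For $t<1$, the point $x_t$ lies in the facet of $x$. Fix a defining sequence as in Lemma \ref{lem:common}, and an $L$-basis of $V$ that splits $x$ and $y$. In this basis there are affine functions $\alpha_a(t)$, with rational coefficients, such that a matrix $(c_{ab})$ lies in $\fa_{t,r}$ if and only if
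\[
\nu(c_{ab})+\alpha_a(t)-\alpha_b(t)-r\geqslant0\qquad\text{for all }a,b.
\]
The same holds for $\fa_{t,r+}$ with strict inequalities.

Choose rational numbers $0=t_0<\dots<t_N=1$ that include every $t\in[0,1]$ at which a non-constant function $\alpha_a-\alpha_b-r_i/2$ takes an integer value. Let $s$ be the midpoint of an interval $[t_{q-1},t_q]$, and let $t$ be either endpoint. For $r=r_i/2$ and $c_{ab}\neq0$, the left side of the displayed inequality is either constant or has no zero in the interior of the interval. Hence
\[
\fa_{t,r+}\subseteq\fa_{s,r+}\subseteq\fa_{s,r}\subseteq\fa_{t,r}\qquad\text{for }r=r_0/2,\dots,r_l/2.
\]
By \eqref{eq:hj}, this gives
\begin{equation}\label{eq:incl}
H^1_t\subseteq H^1_s\subseteq J_t,\qquad P_1(x_t)\subseteq P_1(x_s).
\end{equation}
By (T), the character $\theta_s$ extends $\theta_t$. Therefore $\Pi_s\subseteq\Pi_t$.

Suppose now that $t<1$, and let $g\in H^1_s$. By \eqref{eq:incl} and \eqref{eq:J}, we can write $g=bj$ with $b\in G_\beta$ and $j\in J^1_t$. Both $g$ and $j$ lie in $P_1(x_s)$, so $b\in P_1((x_s)_\beta)$. As $x_s$ and $x_t$ lie in the same facet, this group equals $P_1((x_t)_\beta)$, which is contained in $J^1_t$. Thus $H^1_s\subseteq J^1_t$, and Lemma \ref{lem:conj} with $\chi=\theta_s$ gives $\Pi_t=\Pi_s$.

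Applying these two conclusions to each interval in turn, we obtain
\[
\Pi_x=\Pi_{t_0}=\Pi_{t_1}=\dots=\Pi_{t_{N-1}}\subseteq\Pi_{t_N}=\Pi_y.\qedhere
\]
\end{proof}

\section{Generation by $m$-realizations}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\ft$ be an endo-parameter for $G$ and let $\pi$ be a representation of $G$. The isotypic components of $\pi$ for the $m$-realizations of $\ft$ generate the same subrepresentation as those for all semisimple characters with endo-parameter $\ft$. In particular, they generate $\pi$ if $\pi$ lies in $\Rep_R(\ft)$.
\end{theorem}

\begin{proof}
Let $\theta_x$ have endo-parameter $\ft$, and choose a rational vertex $y$ in the closure of the facet of $x$. By (T), the transfer $\theta_y$ is an $m$-realization of $\ft$. By Theorem \ref{thm:facet}, $\pi^{\theta_x}$ lies in the subrepresentation generated by $\pi^{\theta_y}$.
\end{proof}

\begin{corollary}\label{cor:all}
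Every representation $\pi$ of $G$ is generated by its isotypic components for the maximal semisimple characters. If all semisimple characters contained in $\pi$ have endo-parameter $\ft$, then the $m$-realizations of $\ft$ suffice.
\end{corollary}

\begin{proof}
Let $\pi'$ be the subrepresentation that these components generate. By Theorem \ref{thm:main} and exactness, $\pi/\pi'$ contains no semisimple character. But every non-zero representation of $G$ contains one. This is \cite[Propositions 7.5 and 8.5]{Dat} when $D=F$, \cite[Theorem 3.1]{Sk3} for quaternionic forms of classical groups, and Proposition \ref{prop:GL} for $\GL_m(D)$. Hence $\pi'=\pi$, and the second assertion follows at once.
\end{proof}

\appendix

\section{The commutator pairing}\label{app:pairing}

We deduce (N) from the split case by the usual two descents (cf.\ \cite{Se1}, \cite[\S3]{St05} and \cite[Appendix B]{HKSS}). Drop the subscript $z$, and put $\fj^1=\fj\cap\fa_{0+}$. The character $\theta$ is the restriction of a semisimple character $\theta_L$ of $1+\fh$. The latter is defined using an additive character $\psi_L$ of $L$, of conductor $\fp_L$, which extends the chosen character $\psi_F$ of conductor $\fp_F$. By \cite[Lemma 3.23 and Proposition 3.24]{St05}, property (N) holds for $\theta_L$ and $1+\fj^1$, and
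\[
\theta_L([g,1+b])=\psi_L\bigl(\tr((g^{-1}\beta g-\beta)\,b)\bigr)\qquad(g\in1+\fj^1,\ b\in\fj^1).
\]
All assertions of (N) except non-degeneracy pass directly to subgroups.

We first treat $\tG$. Put $\widetilde{J}^1=1+(\fj^1\cap A)$ and $\widetilde{H}^1=1+(\fh\cap A)$. Suppose that $g\in\widetilde{J}^1$ pairs trivially with $\widetilde{J}^1$, and put $c=g^{-1}\beta g-\beta\in A$. Then $\psi_F$ is trivial on the $\fo_F$-module $\tr(c\,(\fj^1\cap A))$, which is therefore contained in $\fp_F$. The lattice $\fj^1$ is $\Gal(L/F)$-stable and $L/F$ is unramified, so $\fj^1\cap A$ spans $\fj^1$ over $\fo_L$. Hence $\tr(c\,\fj^1)\subseteq\fp_L$, and $g$ pairs trivially with all of $1+\fj^1$. Thus $g\in\widetilde{H}^1$.

In Case (II), $\theta$ is the restriction of a $\sigma$-invariant semisimple character of $\widetilde{H}^1$, so $\sigma$ preserves the pairing on $\widetilde{J}^1/\widetilde{H}^1$. As $p$ is odd, this group is the orthogonal sum of the two eigenspaces of $\sigma$, and the pairing is non-degenerate on each. Again because $p$ is odd, the $\sigma$-fixed cosets have $\sigma$-fixed representatives, and these lie in $G$. So the $(+1)$-eigenspace is $J^1/H^1$, which proves (N).

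\section{Exhaustion for inner forms of general linear groups}\label{app:GL}

Here $G=\GL_D(V)$. The following result is proved in \cite[Theorem B.1]{HKSS} by a descent on the level of semisimple strata.

\begin{proposition}\label{prop:GL}
Every non-zero representation of $G$ contains a semisimple character.
\end{proposition}

We deduce it instead from the cuspidal case, using the argument of Jacquet's lemma (cf.\ \cite[\S7]{BK98}). Characters of a Levi subgroup are glued in a similar way in \cite[\S7]{Dat}, \cite{MiSt} and \cite[\S3]{SY}. We quote four published results on inner forms of general linear groups, counting the trivial character of $P_1(z)$ as a simple character with $\beta=0$.
\begin{itemize}
\item[(a)] Every irreducible cuspidal $R$-representation contains a simple character \cite{SS}, \cite[\S3]{MS}.
\item[(b)] Maximal simple characters of the same group with the same endo-class are conjugate \cite[\S2]{Do}. This rests on \cite[Theorem 1.12]{BSS}.
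\item[(c)] Let $c_i$ be distinct simple endo-classes and $m_i$ positive integers, with $\sum m_i=\dim_DV$ and $\deg(c_i)\mid dm_i$. Then $G$ has a semisimple character whose blocks $V^i$ have dimension $m_i$ and whose block restrictions have endo-class $c_i$ \cite[Theorem 7.2]{Sk1}.
\item[(d)] Let $\theta$ be a simple character attached to $(\beta,z)$, and let $V=\bigoplus V_j$ be a $\beta$-stable decomposition splitting $z$. The restriction of $\theta$ to $\GL_D(V_j)$ is its transfer to $(\beta|_{V_j},z\cap V_j)$, and so has the same endo-class \cite[Th\'eor\`eme 2.17]{SS}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:GL}]
By exactness we may assume that $\pi$ is irreducible. There is a parabolic subgroup $MU$, with $M=\prod_j\GL_D(V_j)$, such that the Jacquet module $\pi_U$ has an irreducible cuspidal quotient $\rho=\bigotimes_j\rho_j$ \cite[II.2.4]{Vig}. By (a) and Theorem \ref{thm:facet}, each $\rho_j$ contains a maximal simple character. Its endo-class $c(j)$ has degree dividing $d\dim_DV_j$.

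Apply (c) to the distinct classes $c_i$ among the $c(j)$, with $m_i=\sum_{c(j)=c_i}\dim_DV_j$. This gives a semisimple character attached to some $\beta=\sum\beta_i$. When $c(j)=c_i$, the field $F[\beta_i]$ has degree dividing $d\dim_DV_j$, so it embeds in $\End_D(V_j)$. By the Skolem--Noether theorem, we may conjugate so that $V^i=\bigoplus_{c(j)=c_i}V_j$ and each $V_j$ is $\beta$-stable. Choose a rational vertex $x_j$ for the centralizer of each $\beta|_{V_j}$, and let $\theta$ be the transfer of our character to $x=\bigoplus x_j$.

The projections onto the $V_j$ lie in $B_0\cap\fa_{x,0}$, so $\fh_x$ is the sum of its blocks. We therefore have an Iwahori decomposition $H^1_x=H^+H^0H^-$, where the factors are the intersections of $H^1_x$ with $U$, $M$ and the opposite of $U$. The centre $Z$ of $M$ lies in $G_\beta$, so it intertwines $\theta$ by (T). As $Z$ can conjugate any element of $H^\pm$ into $\ker\theta$, the character $\theta$ is trivial on $H^\pm$. By (d), the restriction $\theta^0=\theta|_{H^0}$ is a product of maximal simple characters with endo-classes $c(j)$. By (b), it occurs in $\rho$, and hence in $\pi_U$.

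Choose $v\in\pi^{\theta^0}$ with non-zero image $\bar v$ in $\pi_U$, and choose $a\in Z$ such that $a^{-1}H^-a$ fixes $v$. Then $av$ is fixed by $H^-$ and transforms under $H^0$ by $\theta^0$. Its projection to $\pi^\theta$ is therefore its average over $H^+$. This average has image $a\bar v\neq0$ in $\pi_U$, so $\pi^\theta\neq0$.
\end{proof}

\end{document}
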